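\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Ce}{{\mathbb C}}
\renewcommand{\Re}{{\mathbb R}}
\newcommand{\Ze}{{\mathbb Z}}
\newcommand{\Te}{{\mathbb T}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\SO}{{\rm SO}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Morita equivalence of noncommutative tori]
{Strong Morita equivalence of noncommutative tori via mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L35; Secondary 46L80, 46L87}

\begin{abstract}
We give a short proof of the theorem of Elliott and Li that the ordered
$K_0$-group and the center classify the twisted group $C^*$-algebras of
finitely generated abelian groups up to strong Morita equivalence. As in
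the original proof, the structure theory of simple noncommutative tori is
taken as known. The passage to the nonsimple case is made elementary by
writing a nonsimple noncommutative torus as the mapping torus of an inner
automorphism.
\end{abstract}

\maketitle

\section{Introduction} \label{introduction:sec}

Write $e(t)=e^{2\pi it}$. A real skew-symmetric $n\times n$ matrix
$\theta$ determines a noncommutative torus $A_{\theta}$ of dimension $n$,
the $C^*$-algebra which is universal for $n$ unitaries with
\[
U_kU_j=e(\theta_{kj})U_jU_k.
\]
These are the twisted group $C^*$-algebras of $\Ze^n$.

Their classification up to strong Morita equivalence began with Rieffel's
treatment of dimension two \cite{Rieffel81}. For simple noncommutative
tori of any dimension, Phillips deduced from his structure theorem
\cite{Phillips03, Phillips06} that the ordered $K_0$-group is a complete
invariant. Elliott and Li then removed the assumption of simplicity, and
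also allowed the group to have torsion.

\begin{theorem}[{\cite[Theorem 1.1]{EL}}] \label{Morita:thm}
For $j=1,2$ let $\sigma_j$ be a $2$-cocycle on a finitely generated
abelian group $G_j$. Then $C^*(G_1;\sigma_1)$ and $C^*(G_2;\sigma_2)$ are
strongly Morita equivalent if and only if their ordered $K_0$-groups are
isomorphic and their centers are isomorphic.
\end{theorem}

The proof in \cite{EL} first splits off the center, and then compares the
simple factors by $K$-theory. For the splitting, $\theta$ is put into a
normal form under the partial action of $\SO(n,n|\Ze)$ of Rieffel and
Schwarz \cite{RS}, and Li's theorem \cite{Li} converts this into a
complete Morita equivalence of smooth algebras. That equivalence is then
pushed down to quotients in order to treat torsion. The comparison uses
an analysis of the traces of the nonsimple algebras, based on
\cite{Elliott84}, and the theorem that states on the $K_0$-group of an
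exact $C^*$-algebra come from traces \cite{BR, HT}.

We keep this plan, but replace all the tools just listed by two
observations. The first is that a nonsimple noncommutative torus is the
mapping torus of an \emph{inner} automorphism of a twisted group algebra
$B$ of smaller rank, so that it is strongly Morita equivalent to
$C(\Te)\otimes B$ (Lemma~\ref{circle:lemma}). The second is that the maps
$z\mapsto z^j$ of the circle force every positive homomorphism
$K_0(C(\Te)\otimes B)\to\Re$ to factor through $K_0(B)$
(Lemma~\ref{positive:lemma}). No smooth structure appears, and groups
with and without torsion are treated in a single induction.

The only deep results that we use concern simple algebras. They are
stated in Subsection~\ref{simple:subsec}, and the proof in \cite{EL}
rests on them too. No result of \cite{EL} is used. On the other hand, we
do not recover the finer statements of \cite{EL} about complete Morita
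equivalence, which Theorem~\ref{Morita:thm} does not need.

The splitting itself (Theorem~\ref{tensor:thm}) is a known statement.
Besides following from \cite[Theorem 5.1]{EL}, it goes back to Poguntke's
work on locally compact two-step nilpotent groups \cite{Poguntke}. We
know that work only through its summary and the account in \cite{OhPark},
and so claim no priority over it for individual steps of
Section~\ref{tensor:sec}. It is also well known that a noncommutative
torus is a locally trivial bundle over the spectrum of its center (see
for instance \cite{BooPark}), and the Morita triviality of the mapping
torus of an inner automorphism is folklore. Lemma~\ref{torsion:lemma} is
an elementary case of Mackey's method, and a version of it is sketched in
\cite[Remark 5.2]{EL}. Lemma~\ref{simple:lemma} combines
\cite[Remark 7.9]{Phillips03} with an argument from
\cite[Proposition 4.1]{EL}.

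Section~\ref{preliminaries:sec} fixes notation and lists the results that
we quote. The center is split off in Section~\ref{tensor:sec}, and
Theorem~\ref{Morita:thm} is deduced in Section~\ref{Morita:sec}.

\section{Preliminaries} \label{preliminaries:sec}

\subsection{Strong Morita equivalence} \label{Morita:subsec}

We write $A\sim B$ when $A$ and $B$ are strongly Morita equivalent, that
is, when there is an $A$-$B$-imprimitivity bimodule \cite{Rieffel74}.
This relation respects finite direct sums and tensoring with $C(\Te^d)$,
and $A\sim pM_r(A)p$ for every full projection $p\in M_r(A)$. We write
$A^m$ for the direct sum of $m$ copies of $A$.

The ordered $K_0$-group of a unital algebra $A$ is the pair
$(K_0(A),K_0(A)_+)$, where $K_0(A)_+$ consists of the classes of
projections in matrix algebras over $A$. The class of the unit is not
part of the data. If $A$ and $B$ are unital and $A\sim B$, then they are
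Morita equivalent as $\Ce$-algebras \cite[Theorem 1.8]{Beer}. Hence they
have isomorphic ordered $K_0$-groups and isomorphic centers
\cite[Proposition 21.10]{AF}.

\subsection{Twisted group algebras} \label{group algebra:subsec}

Let $G$ be a finitely generated abelian group, written additively, and
let $\sigma$ be a $\Te$-valued $2$-cocycle on $G$, normalized so that
$\sigma(0,0)=1$. The algebra $C^*(G;\sigma)$ is universal for unitaries
$u_x$, $x\in G$, with $u_xu_y=\sigma(x,y)u_{x+y}$. In particular $u_0=1$.
We have
\[
u_xu_yu_x^*=b(x,y)u_y, \qquad\text{where }
b(x,y)=\sigma(x,y)\sigma(y,x)^{-1}.
\]
The commutator $b$ is a bicharacter which is alternating, i.e.,
$b(x,x)=1$. Cocycles with the same commutator are cohomologous
\cite[Proposition 3.2]{OPT}, and so give isomorphic algebras. Every
alternating bicharacter $b$ is a commutator: write $G$ as a direct sum of
cyclic groups with generators $g_i$, and take
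$\sigma(\sum x_ig_i,\sum y_jg_j)=\prod_{i>j}b(g_i,g_j)^{x_iy_j}$.

Averaging over the dual action of the compact group $\hat G$ gives a
faithful tracial state $\tau$ with $\tau(u_x)=0$ for $x\neq0$. This
yields the following test.
\begin{itemize}
\item[$(*)$] A unital $*$-homomorphism $\Phi:C^*(G;\sigma)\to M$ is
injective if some state $\rho$ of $M$ vanishes on $\Phi(u_x)$ for all
$x\neq0$.
\end{itemize}
Indeed, in that case $\rho\circ\Phi=\tau$.

We count $\Ce$ and $C(\Te)$ as the noncommutative tori of dimensions $0$
and $1$. A noncommutative torus $C^*(\Ze^n;\sigma)$ is simple exactly
when the subgroup
\[
H=\{x\in\Ze^n: b(y,x)=1\text{ for all }y\in\Ze^n\}
\]
is zero \cite[Theorem 3.7]{Slawny}. By the Pimsner--Voiculescu sequence
\cite{PV}, both $K$-groups of a noncommutative torus of dimension
$n\ge1$ are isomorphic to $\Ze^{2^{n-1}}$.

\subsection{Simple noncommutative tori} \label{simple:subsec}

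For a simple noncommutative torus $D$, let $\omega_D:K_0(D)\to\Re$ be the
homomorphism induced by $\tau$, and let $\Gamma_D$ be its range. An
A$\Te$ algebra is an inductive limit of a sequence of finite direct sums
of matrix algebras over $C(\Te)$. We quote three theorems.

\begin{theorem}[{Rieffel \cite[Theorem 6.1]{Rieffel88}}] \label{cone:thm}
If $D$ is a simple noncommutative torus, then
$K_0(D)_+=\{0\}\cup\{x:\omega_D(x)>0\}$.
\end{theorem}

Rieffel proves this for every $A_\theta$ such that $\theta$ has an
irrational entry. That covers all simple noncommutative tori except
$\Ce$, for which the assertion is trivial.

\begin{theorem}[{Phillips \cite[Theorem 3.8]{Phillips06}}] \label{AT:thm}
A simple noncommutative torus of dimension at least $2$ is an A$\Te$
algebra of real rank zero.
\end{theorem}

\begin{theorem}[{Elliott \cite{Elliott93}; see \cite[Section 3.2]{Rordam}}]
\label{classification:thm}
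Two simple unital A$\Te$ algebras of real rank zero are isomorphic if
their invariants $(K_0,(K_0)_+,[1],K_1)$ are isomorphic.
\end{theorem}

The class in Theorem~\ref{classification:thm} is closed under passing to
nonzero corners of matrix algebras. For real rank zero this is in
\cite{BP}. For the A$\Te$ property, conjugate the projection into a
finite stage, and use that complex vector bundles over $\Te$ are trivial.

\section{Tensor product decomposition} \label{tensor:sec}

This section is devoted to the following result.

\begin{theorem} \label{tensor:thm}
Let $\sigma$ be a $2$-cocycle on a finitely generated abelian group $G$.
There are integers $m\ge1$ and $d\ge0$ and a simple noncommutative torus
$D$ such that
\[
C^*(G;\sigma)\sim (C(\Te^d)\otimes D)^m.
\]
\end{theorem}

The proof alternates between two lemmas. The first removes torsion and
keeps the rank. The second lowers the rank, but may create torsion.

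\begin{lemma} \label{torsion:lemma}
With $G$ and $\sigma$ as above, $C^*(G;\sigma)\sim B^m$ for some $m\ge1$
and some noncommutative torus $B$ of dimension $\rank(G)$.
\end{lemma}

\begin{proof}
Put $A=C^*(G;\sigma)$. Let $L$ be maximal among the finite subgroups of
$G$ with $b(L,L)=1$, and let $L^{\perp}=\{x\in G: b(L,x)=1\}$. Then
$L^\perp$ contains $L$, and has finite index in $G$ because $G/L^\perp$
embeds in $\hat L$. If $x\in L^\perp$ has finite order, then $b$ is
trivial on the finite group $L+\Ze x$, so $x\in L$. Therefore
$L^\perp=L\oplus F$ with $F$ free of rank $\rank(G)$. Put
$B=C^*(F;\sigma|_{F\times F})$.

The $u_l$, $l\in L$, span a finite-dimensional commutative $C^*$-algebra
$C$, and conjugation by each $u_x$ permutes the minimal projections of
$C$. Let $p$ be one of them. It is determined by the scalars $c_l\in\Te$
with $u_lp=c_lp$, and the corresponding scalars for $u_xpu_x^*$ are
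$b(l,x)c_l$. So $u_x$ commutes with $p$ when $x\in L^\perp$, and
$pu_xp=0$ otherwise. It follows that the unitaries $pu_x$, $x\in F$, span
a dense subspace of $pAp$, and $u_x\mapsto pu_x$ defines a
$*$-homomorphism of $B$ onto $pAp$. Since $p\in C$, we have
$\tau(pu_x)=0$ for $0\neq x\in F$. Applying $(*)$ with the state
$\tau/\tau(p)$ of $pAp$, we get $pAp\cong B$.

Choose one minimal projection from each orbit, say $p_1,\dots,p_m$, and
let $P$ be their sum. The ideal generated by $P$ contains all the minimal
projections of $C$, whose sum is $1$. Thus $P$ is full. For $i\ne j$ we
have $p_iu_xp_j=p_i(u_xp_ju_x^*)u_x=0$ for all $x$. Hence
$A\sim PAP\cong B^m$.
\end{proof}

\begin{lemma} \label{circle:lemma}
Let $A$ be a nonsimple noncommutative torus of dimension $n$. Then
$A\sim C(\Te)\otimes B$, where $B$ is a twisted group $C^*$-algebra of a
finitely generated abelian group of rank $n-1$.
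\end{lemma}

\begin{proof}
Write $A=C^*(\Ze^n;\sigma)$. Dividing a nonzero element of $H$ by the
greatest common divisor of its coordinates, we obtain the first vector of
a basis $g_1,\dots,g_n$ of $\Ze^n$ such that $g_1$ has finite order $q$
modulo $H$. Put $h=qg_1\in H$. The character $b(\cdot,g_1)$ has order
exactly $q$, so its range consists of all the $q$-th roots of unity.
Choose $y\in\Ze^n$ with $b(y,g_1)=e(1/q)$. Define a homomorphism
$\lambda:\Ze^n\to\Re$ by taking $\lambda(g_1)=1/q$ and, for $j\ge2$, any
$\lambda(g_j)$ with $e(\lambda(g_j))=b(y,g_j)$. Then
\begin{equation} \label{lambda:eq}
\lambda(h)=1 \qquad\text{and}\qquad
e(\lambda(x))=b(y,x)\quad\text{for all }x\in\Ze^n.
\end{equation}

Let $x\mapsto\bar x$ be the quotient map onto $\bar G=\Ze^n/\Ze h$. Since
$h\in H$, the bicharacter $b$ descends to $\bar G$, where it is the
commutator of a cocycle $\bar\sigma$. We may assume that $\sigma$ is the
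pull-back of $\bar\sigma$, as the two have the same commutator. Let
$B=C^*(\bar G;\bar\sigma)$, with generators $v_{\bar x}$ and canonical
trace $\bar\tau$. Put $w=v_{\bar y}$, and consider the mapping torus
\[
M=\{f\in C([0,1],B): f(1)=wf(0)w^*\}.
\]
By \eqref{lambda:eq}, $wv_{\bar x}w^*=e(\lambda(x))v_{\bar x}$. So the
universal property of $A$ gives a unital $*$-homomorphism
\[
\Phi:A\to M,\qquad \Phi(u_x)(t)=e(t\lambda(x))\,v_{\bar x}.
\]

We claim that $\Phi$ is an isomorphism. The state
$f\mapsto\int_0^1\bar\tau(f(t))\,dt$ vanishes on $\Phi(u_x)$ if
$\bar x\neq0$. It also does so if $x=jh$ with $j\neq0$, since then
$\Phi(u_x)(t)=e(jt)1$. Thus $\Phi$ is injective by $(*)$. Next, $\Phi(A)$
contains the function $e(t)1$, and hence all of $C(\Re/\Ze)1$. Moreover,
evaluation at any $t$ maps $\Phi(A)$ onto $B$. Let $f\in M$ and
$\varepsilon>0$. For $a\in A$ the function
$t\mapsto\|f(t)-\Phi(a)(t)\|$ is continuous on $\Re/\Ze$, and $a$ can be
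chosen to make it vanish at any given point. So there are
$a_1,\dots,a_r\in A$ and a partition of unity $\chi_1,\dots,\chi_r$ on
$\Re/\Ze$ with $\|f-\sum_i\chi_i\Phi(a_i)\|\le\varepsilon$. Since
$\Phi(A)$ is closed, the claim follows.

It remains to see that $M\sim C(\Te)\otimes B$. Identify the latter
algebra with $\{f\in C([0,1],B):f(1)=f(0)\}$, and let
\[
E=\{\xi\in C([0,1],B):\xi(1)=w\xi(0)\}.
\]
Under pointwise multiplication $E$ is an $M$-$(C(\Te)\otimes B)$-bimodule,
with inner products $\xi\eta^*\in M$ and $\xi^*\eta\in C(\Te)\otimes B$.
All of these operations take place in the $C^*$-algebra $C([0,1],B)$, so
the only axiom of an imprimitivity bimodule that needs checking is
fullness. The functions $\xi(t)=(1-t)1+tw$ and $\eta(t)=t(1-t)1$ belong
to $E$, and at each $t$ at least one of them is invertible. Hence
$\xi\xi^*+\eta\eta^*$ and $\xi^*\xi+\eta^*\eta$ are invertible, and both
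inner products are full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tensor:thm}]
We use induction on $\rank(G)$. By Lemma~\ref{torsion:lemma} it is enough
to treat a noncommutative torus of dimension $\rank(G)$. If this torus is
simple, as it is when $\rank(G)=0$, there is nothing to prove. Otherwise
apply Lemma~\ref{circle:lemma}, and then the induction hypothesis to $B$.
\end{proof}

\begin{example} \label{tensor:example}
Let $\gamma$ be irrational and $q\geq 1$, and consider the
three-dimensional noncommutative torus $A$ with
\[
U_2U_1=e(1/q)U_1U_2,\qquad U_3U_1=U_1U_3,\qquad U_3U_2=e(\gamma)U_2U_3.
\]
In Lemma~\ref{circle:lemma} take $h=(q,0,0)$, so that
$\bar G=\Ze/q\Ze\oplus\Ze\oplus\Ze$. Lemma~\ref{torsion:lemma} applies to
$\bar G$ with $L=\Ze/q\Ze$, $F=q\Ze\oplus\Ze$ and $m=1$. Thus
$A\sim C(\Te)\otimes D$, where $D$ is the rotation algebra with parameter
$q\gamma$.
\end{example}

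\section{Morita equivalence} \label{Morita:sec}

We now read off $D$, up to strong Morita equivalence, from the invariants
of $(C(\Te^d)\otimes D)^m$. A homomorphism $K_0(A)\to\Re$ is called
positive if it is nonnegative on $K_0(A)_+$. The positive homomorphisms
form a convex cone, which depends only on the ordered $K_0$-group.

\begin{proposition} \label{range:prop}
Let $D$ be a simple noncommutative torus, and let
$A=(C(\Te^d)\otimes D)^m$. The cone of positive homomorphisms
$K_0(A)\to\Re$ has exactly $m$ extreme rays. Every nonzero homomorphism
on one of these rays has range $c\,\Gamma_D$ for some $c>0$.
\end{proposition}

The circle factors are handled by a general lemma.

\begin{lemma} \label{positive:lemma}
Let $B$ be a unital $C^*$-algebra, and let $\pi:C(\Te)\otimes B\to B$ be
evaluation at $1$. Every positive homomorphism
$\varphi:K_0(C(\Te)\otimes B)\to\Re$ has the form $\varphi'\circ\pi_*$
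for a positive homomorphism $\varphi':K_0(B)\to\Re$.
\end{lemma}

\begin{proof}
The inclusion $\iota$ of the constant functions splits $\pi$, so
\[
K_0(C(\Te)\otimes B)=\iota_*K_0(B)\oplus K_0(SB),
\]
where $SB=\ker\pi$ is the suspension of $B$. For $j\in\Ze$ define an
endomorphism $\alpha_j$ of $C(\Te)\otimes B$ by $\alpha_j(f)(z)=f(z^j)$.
Then $(\alpha_j)_*$ is the identity on the first summand. On the second
it is multiplication by $j$, because concatenation and reversal of loops
induce addition and negation in $K_0(SB)$.

Let $x$ be a positive element, with components $x_0=\iota_*\pi_*(x)$ and
$x_1$. Then $(\alpha_j)_*(x)=x_0+jx_1$ is positive, and so
\[
\varphi(x_0)+j\varphi(x_1)\ge0\qquad\text{for every }j\in\Ze.
\]
This forces $\varphi(x_1)=0$. Thus $\varphi$ agrees with
$\varphi\circ\iota_*\circ\pi_*$ on the positive cone, which generates the
group. Take $\varphi'=\varphi\circ\iota_*$.
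\end{proof}

\begin{proof}[Proof of Proposition~\ref{range:prop}]
First let $\varphi:K_0(D)\to\Re$ be positive, and let $x\in K_0(D)$. If
$r$ and $s>0$ are integers with $r/s<\omega_D(x)$, then $sx-r[1]$ is
positive by Theorem~\ref{cone:thm}, so $\varphi(x)\ge(r/s)\varphi([1])$.
Hence $\varphi(x)\ge\omega_D(x)\varphi([1])$. The same inequality for
$-x$ gives $\varphi=\varphi([1])\,\omega_D$.

Let $\pi_i:A\to D$ be evaluation at $(1,\dots,1)\in\Te^d$ in the $i$-th
summand. The ordered $K_0$-group of $A$ is the direct sum of those of the
summands. So the previous paragraph and $d$ applications of
Lemma~\ref{positive:lemma} show that the positive homomorphisms on
$K_0(A)$ are precisely the maps
\[
\sum_{i=1}^m c_i\,\omega_D\circ(\pi_i)_*,\qquad c_i\ge0.
\]
The maps $\omega_D\circ(\pi_i)_*$ are linearly independent, and therefore
span the extreme rays. Each has range $\Gamma_D$, because $(\pi_i)_*$ is
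surjective.
\end{proof}

The next lemma is the only place where Theorems~\ref{AT:thm} and
\ref{classification:thm} are used.

\begin{lemma} \label{simple:lemma}
Let $D_1$ and $D_2$ be simple noncommutative tori of the same dimension.
If $\Gamma_{D_2}=\mu\Gamma_{D_1}$ for some $\mu>0$, then $D_1\sim D_2$.
\end{lemma}

\begin{proof}
We may assume that the dimension is at least $2$, since otherwise both
algebras are $\Ce$. Then $K_1(D_1)\cong K_1(D_2)$, and the $K_0$-groups
are free of the same finite rank. Each $\Gamma_{D_j}$ is finitely
generated and torsion-free, hence free, so
$K_0(D_j)\cong\Gamma_{D_j}\oplus\ker\omega_{D_j}$ with $\omega_{D_j}$ as
the first projection. The two kernels are free of the same rank.
Consequently there is an isomorphism $\psi:K_0(D_1)\to K_0(D_2)$ with
$\omega_{D_2}\circ\psi=\mu\,\omega_{D_1}$. By Theorem~\ref{cone:thm} it
is an order isomorphism.

Choose a projection $p\in M_r(D_2)$ with $[p]=\psi([1])$. It is nonzero,
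and hence full. The corner $pM_r(D_2)p$ therefore has the ordered
$K_0$-group and the $K_1$-group of $D_2$, with $[p]$ as the class of its
unit. Theorems~\ref{AT:thm} and \ref{classification:thm} now give
$D_1\cong pM_r(D_2)p\sim D_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Morita:thm}]
The two invariants are preserved by strong Morita equivalence
(Subsection~\ref{Morita:subsec}). This proves one implication. By
Theorem~\ref{tensor:thm}, it also reduces the other to the case of two
algebras
\[
A_j=(C(\Te^{d_j})\otimes D_j)^{m_j},\qquad j=1,2,
\]
where $D_j$ is a simple noncommutative torus, say of dimension $k_j$.

Suppose that $A_1$ and $A_2$ have isomorphic centers and isomorphic
ordered $K_0$-groups. The center of $D_j$ is $\Ce$, so the spectrum of
the center of $A_j$ is a disjoint union of $m_j$ copies of $\Te^{d_j}$.
Hence $m_1=m_2=:m$ and $d_1=d_2=:d$.

The algebra $C(\Te^d)\otimes D_j$ is a noncommutative torus of dimension
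$d+k_j$. So $K_0(A_j)$ has rank $m2^{d+k_j-1}$ if $d+k_j>0$, and rank $m$
otherwise. It follows that either $k_1=k_2$ or $\{k_1,k_2\}=\{0,1\}$. The
second case cannot occur, because $C(\Te)$ is not simple.

Finally, an order isomorphism $K_0(A_1)\cong K_0(A_2)$ matches the
extreme rays of the two cones of positive homomorphisms, and
corresponding homomorphisms have the same range. By
Proposition~\ref{range:prop}, $\Gamma_{D_2}=\mu\Gamma_{D_1}$ for some
$\mu>0$. Lemma~\ref{simple:lemma} gives $D_1\sim D_2$, and therefore
$A_1\sim A_2$.
\end{proof}

\begin{remark} \label{refereed:remark}
We have cited Theorem~\ref{AT:thm} from a preprint. The last step of
Lemma~\ref{simple:lemma} can also be drawn from journal articles. A
simple noncommutative torus other than $\Ce$ has a unique tracial state
\cite{Slawny} and is approximately divisible \cite[Theorem 1.5]{BKR},
hence $\mathcal Z$-stable \cite[Theorem 2.3]{TW08}. Being an iterated
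crossed product by $\Ze$, it is nuclear and satisfies the UCT. Uniqueness
of the trace, nuclearity, the UCT and $\mathcal Z$-stability pass to
$pM_r(D_2)p$ (see \cite[Section 3]{TW07} for the last of these), and
$\psi$ intertwines the maps induced by the tracial states of $D_1$ and
$pM_r(D_2)p$. These two algebras are then isomorphic, because separable
simple unital nuclear $\mathcal Z$-stable algebras satisfying the UCT are
classified by their Elliott invariants \cite[Corollary D]{CETWW}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} F. W. Anderson and K. R. Fuller, \emph{Rings and Categories
of Modules}, 2nd ed., Springer, New York, 1992.

\bibitem{Beer} W. Beer, On Morita equivalence of nuclear $C^*$-algebras,
\emph{J. Pure Appl. Algebra} 26 (1982), 249--267.

\bibitem{BKR} B. Blackadar, A. Kumjian and M. R{\o}rdam, Approximately
central matrix units and the structure of noncommutative tori,
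\emph{$K$-Theory} 6 (1992), 267--284.

\bibitem{BR} B. Blackadar and M. R{\o}rdam, Extending states on
preordered semigroups and the existence of quasitraces on $C^*$-algebras,
\emph{J. Algebra} 152 (1992), 240--247.

\bibitem{BooPark} D.-H. Boo and W.-G. Park, On the structure of
non-commutative tori, \emph{J. Chungcheong Math. Soc.} 13 (2000), no.~1.

\bibitem{BP} L. G. Brown and G. K. Pedersen, $C^*$-algebras of real rank
zero, \emph{J. Funct. Anal.} 99 (1991), 131--149.

\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and
W. Winter, Nuclear dimension of simple $C^*$-algebras,
\emph{Invent. Math.} 224 (2021), 245--290.

\bibitem{Elliott84} G. A. Elliott, On the $K$-theory of the $C^*$-algebra
generated by a projective representation of a torsion-free discrete
abelian group, in: \emph{Operator Algebras and Group Representations,
Vol.~I}, Pitman, Boston, 1984, 157--184.

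\bibitem{Elliott93} G. A. Elliott, On the classification of
$C^*$-algebras of real rank zero, \emph{J. Reine Angew. Math.} 443
(1993), 179--219.

\bibitem{EL} G. A. Elliott and H. Li, Strong Morita equivalence of
higher-dimensional noncommutative tori. II, \emph{Math. Ann.} 341 (2008),
825--844; arXiv:math/0501030. Our numbering follows the version dated
February 7, 2005.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, Random matrices and
$K$-theory for exact $C^*$-algebras, \emph{Doc. Math.} 4 (1999),
341--450.

\bibitem{Li} H. Li, Strong Morita equivalence of higher-dimensional
noncommutative tori, \emph{J. Reine Angew. Math.} 576 (2004), 167--180.

\bibitem{OhPark} S.-Q. Oh and C.-G. Park, Equivalence bimodule between
non-commutative tori, \emph{Czechoslovak Math. J.} 53 (2003), 289--294.

\bibitem{OPT} D. Olesen, G. K. Pedersen and M. Takesaki, Ergodic actions
of compact abelian groups, \emph{J. Operator Theory} 3 (1980), 237--269.

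\bibitem{Phillips03} N. C. Phillips, Crossed products by finite cyclic
group actions with the tracial Rokhlin property, arXiv:math/0306410.

\bibitem{Phillips06} N. C. Phillips, Every simple higher dimensional
noncommutative torus is an AT algebra, arXiv:math/0609783.

\bibitem{PV} M. Pimsner and D. Voiculescu, Exact sequences for $K$-groups
and Ext-groups of certain cross-product $C^*$-algebras,
\emph{J. Operator Theory} 4 (1980), 93--118.

\bibitem{Poguntke} D. Poguntke, The structure of twisted convolution
$C^*$-algebras on abelian groups, \emph{J. Operator Theory} 38 (1997),
3--18.

\bibitem{Rieffel74} M. A. Rieffel, Induced representations of
$C^*$-algebras, \emph{Adv. Math.} 13 (1974), 176--257.

\bibitem{Rieffel81} M. A. Rieffel, $C^*$-algebras associated with
irrational rotations, \emph{Pacific J. Math.} 93 (1981), 415--429.

\bibitem{Rieffel88} M. A. Rieffel, Projective modules over
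higher-dimensional noncommutative tori, \emph{Canad. J. Math.} 40 (1988),
257--338.

\bibitem{RS} M. A. Rieffel and A. Schwarz, Morita equivalence of
multidimensional noncommutative tori, \emph{Internat. J. Math.} 10
(1999), 289--299.

\bibitem{Rordam} M. R{\o}rdam, Classification of nuclear, simple
$C^*$-algebras, in: \emph{Encyclopaedia Math. Sci.} 126, Springer,
Berlin, 2002, 1--145.

\bibitem{Slawny} J. Slawny, On factor representations and the
$C^*$-algebra of canonical commutation relations,
\emph{Comm. Math. Phys.} 24 (1972), 151--170.

\bibitem{TW07} A. S. Toms and W. Winter, Strongly self-absorbing
$C^*$-algebras, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3999--4029.

\bibitem{TW08} A. S. Toms and W. Winter, $\mathcal Z$-stable ASH
algebras, \emph{Canad. J. Math.} 60 (2008), 703--720.

\end{thebibliography}

\end{document}
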